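\documentclass[prb,aps,twocolumn,amssymb,amsmath]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}
\title{Exact bounds on the X-ray spectrum of a pinned charge density wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the satellite peaks of a three dimensional charge
density wave (CDW) with Gaussian disorder, at any temperature and
disorder strength, with or without dislocations. For short range
elasticity the intensity collected within a small distance $\kappa$ of
a satellite is at most of order $R_a\kappa$, where $R_a$ is the
Fukuyama-Lee length. The Bragg glass exponent therefore obeys
$\eta\ge1$, and the variational laws $q^{-2}$ for the peak and $q^{-1}$
for its asymmetry are the strongest divergences that the model allows.
If the peak diverges as $q^{\eta-3}$, we show that the exponent of the
asymmetry lies between $2-\eta$ and $(3-\eta)/2$. With unscreened
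Coulomb interactions the collected intensity vanishes at least as fast
as $1/\ln(1/\kappa)$. These results follow from an inequality of
Bogoliubov type that needs no symmetry breaking field.
\end{abstract}
\maketitle

Below four dimensions, impurities destroy the long range order of a
periodic elastic medium \cite{larkin,imry_ma,flr}. When they are weak,
the order is expected to decay only as a power $r^{-\eta}$ of the
distance. This is the Bragg glass
\cite{nattermann,korshunov,giamarchi_ledoussal}. The Gaussian
variational method gives $\eta=4-d$, and the functional renormalization
group gives $\eta=\pi^2(4-d)/9$ to first order in $4-d$
\cite{giamarchi_ledoussal}. Diffraction experiments support this picture
in vortex lattices \cite{klein} and in a charge density wave (CDW)
compound \cite{mallayya}. However, neither calculation is controlled in
$d=3$, and a nonperturbative renormalization scheme finds no such phase
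in the three dimensional random field XY model \cite{tissier}.

In a CDW the impurities both pin the wave and scatter the X-rays. The
two satellites of a Bragg peak then have different intensities
\cite{ravy,rouziere}. For collective pinning, Rosso and Giamarchi
\cite{rosso_short,rosso} computed the symmetric part $I_{\text d}$ and
the antisymmetric part $I_{\text a}$ of the spectrum by the variational
method. They found $I_{\text d}\sim q^{\eta-3}$ and
$I_{\text a}\sim q^{\eta-2}$ with $\eta=1$. For unscreened Coulomb
interactions they found $I_{\text d}\sim q^{-3}$, up to logarithms.

Exact results have remained far from these predictions. Aizenman and
Wehr \cite{aizenman_wehr} proved that continuous spins in a random field
have no long range order for $d\le4$. Feldman \cite{feldman_strong}
excluded algebraic order at strong disorder. At weak disorder, the best
rates known to us are those of Dario, Harel and Peled \cite{dhp}. They
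bound the magnetization of a box of side $L$, uniformly in the boundary
condition, by a small inverse power of $L$ in $d=3$ and by an inverse
power of $\ln\ln L$ in $d=4$. Closest to the present work is an argument
of Feldman \cite{feldman}, who inserted renormalization group exponents
in the Schwartz-Soffer inequality \cite{schwartz_soffer}. For XY
symmetry this yields $\eta\ge4-d$ within the expansion around $d=4$.
To make it exact one needs a lower bound on the susceptibility. The
usual Bogoliubov inequality \cite{mermin_wagner}, applied to random
fields with replicas by Schuster \cite{schuster}, involves the
spontaneous order parameter, which is zero in a Bragg glass.

In this paper we prove the missing inequality, with the order measured
on a finite scale in place of the order parameter. We deduce that the
variational peak $R_a/q^2$, including its dependence on the pinning
length $R_a$, bounds the true one up to a numerical factor. We also show
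that a Bragg glass with $\eta<2$ must have a divergent asymmetry, and we
obtain a $1/\ln$ law in the Coulomb case. We do not prove that the Bragg
glass exists.

Section~I defines the model. In section~II we express the two parts of
the spectrum through correlation functions. Section~III contains the
basic inequality and its three consequences. Section~IV compares them
with earlier predictions, and can be read directly after section~II.
Appendix~\ref{app:convex} proves a lemma on convex functions, and
appendix~\ref{app:twist} evaluates the elastic cost of the deformations
used in section~III.

\section{The model}

We consider a periodic cubic lattice of $N^3$ sites $r$, with unit
spacing. The CDW has wave vector $Q\parallel x$ and order parameter
$\psi_r=e^{i\phi_r}$. Fourier transforms are
$\psi_k=N^{-3/2}\sum_re^{-ikr}\psi_r$, and $\int_k=N^{-3}\sum_k$. The
Fukuyama-Lee-Rice Hamiltonian \cite{flr,rosso} is
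\begin{equation}
 H=H_{\text{el}}-\sum_r\re(h_r^*\psi_r)\,,
 \label{H}
\end{equation}
where $H_{\text{el}}=\frac12(\phi,\Gamma\phi)
=\frac12\sum_k\Gamma(k)|\phi_k|^2$ and
\begin{equation}
 \Gamma(k)=c\,\hat k^2+c_1\frac{\hat k_x^2}{\hat k^2}\,,
 \qquad \Gamma(0)=0\,.
 \label{Gamma}
\end{equation}
Here $\hat k_x=2\sin(k_x/2)$, and likewise for $y$ and $z$. The phase is
real and is defined up to a global shift by $2\pi$. Screened
interactions correspond to $c_1=0$, and unscreened ones to $c_1>0$.

The field $h$ is the slow part of $-V_0\Sigma(r)e^{-iQr}$, where $\Sigma$
is the fluctuation of the impurity density and $V_0$ is the impurity
potential. As in Ref.~\onlinecite{rosso}, the disorder is Gaussian and
terms oscillating at $2Q$ are left out. The real and imaginary parts of
the $h_r$ are thus independent centered Gaussian variables. We call
their variance $D$, and define the Fukuyama-Lee length by
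\begin{equation}
 R_a=c^2/D\,.
\end{equation}
Brackets denote the thermal average at temperature $T>0$, and an
overline denotes the disorder average.

Only three properties of the model will be used.

(i) $|\psi_r|\le1$, and the integration measure is invariant under
$\phi\to\phi+\alpha$ for every real function $\alpha$.

(ii) The system without disorder is invariant under translations and
under uniform shifts of $\phi$.

(iii) For every configuration and every $\alpha$,
\begin{equation}
 \frac{d^2}{ds^2}H_{\text{el}}(\phi+s\alpha)\le(\alpha,\Gamma\alpha)\,.
 \label{stiff}
\end{equation}

These properties also hold, with $c_1=0$, for the nearest neighbor
energy $\frac c2\sum|\psi_r-\psi_{r'}|^2+\sum U(|\psi_r|)$, with $\psi_r$
on the unit circle or in the unit disk. Dislocations and amplitude
fluctuations are therefore covered.

Throughout, $C$ is a finite numerical constant that may change from line
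to line. It depends only on the parameters shown as subscripts, and
never on $N$, $T$, $D$, $c$ or $c_1$.

\section{Spectrum intensity}

Let $\overline f$ be the mean scattering factor, $\Delta f$ the contrast
of an impurity, and $-u_0\sin(Qr+\phi)$ the atomic displacement. We keep
the two amplitudes that make up $I_{\text d}$ and $I_{\text a}$ in
Ref.~\onlinecite{rosso}: the one linear in the displacement and the one
linear in $\Sigma$. At the wave vector $K\pm(Q+k)$, with $K$ in the
reciprocal lattice, the intensity is then
\begin{equation}
 I_\pm(k)=\overline{\langle|\pm A\psi_k-A'h_k|^2\rangle}\,,
 \label{I}
\end{equation}
where $A=\overline fKu_0/2$ and $A'=\Delta f/V_0$. Equations (\ref{H})
and (\ref{I}) define the problem, and no further approximation is made.

We introduce the structure factor and the susceptibility
\begin{equation}
 S(k)=\overline{\langle|\psi_k|^2\rangle}\,,\quad
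 \chi(k)=\frac1T\,\overline{\langle|\psi_k-\langle\psi_k\rangle|^2\rangle}\,.
\end{equation}
A Gaussian integration by parts gives
$\re\overline{h_k^*\langle\psi_k\rangle}=D\chi(k)$. Apart from the flat
Laue background $2DA'^2$, the intensity is therefore the sum of
\begin{equation}
 I_{\text d}=A^2S(k)\,,\qquad I_{\text a}=\mp2AA'D\,\chi(k)\,.
 \label{IdIa}
\end{equation}
Since $\chi\ge0$, the sign of the asymmetry found in
Ref.~\onlinecite{rosso} is exact. Applying the Cauchy-Schwarz inequality
to the same average gives the bound of Schwartz and Soffer
\cite{schwartz_soffer},
\begin{equation}
 D\chi(k)^2\le2S(k)\,.
 \label{SS}
\end{equation}

A measurement averages these functions over a window. We use the
collected intensity
\begin{equation}
 W(\kappa)=\int_{|k|\le\kappa}S(k)\,,
\end{equation}
and also windows attached to boxes. For a box $B$ of $|B|$ sites let
\begin{equation}
 M_B=\frac1{|B|}\sum_{r\in B}\langle\psi_r\rangle\,,\qquad
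 V(B)=\overline{|M_B|^2}\,,
\end{equation}
and let $w_B(k)=|B|^{-1}|\sum_{r\in B}e^{ikr}|^2$, so that $\int_kw_B=1$.
The peak heights seen with the resolution function $w_B$ are
$S_B=\int_kw_BS$ and $\chi_B=\int_kw_B\chi$. They satisfy
\begin{equation}
 S_B=|B|\,V(B)+T\chi_B\,.
 \label{SB}
\end{equation}
For a cube of side $L$ we write $V(L)$, $S_L$ and $\chi_L$.

The variable $t_B=(D|B|)^{-1/2}\sum_{r\in B}h_r$ is a standard Gaussian
vector in the plane. With a dot for the scalar product in the plane,
integration by parts gives
$\overline{t_B\cdot M_B}=(D/|B|)^{1/2}\chi_B$. Hence
\begin{equation}
 D\chi_B^2\le2|B|\,V(B)\,,
 \label{SSB}
\end{equation}
and so $T\chi_B\le|B|V(B)+T^2/2D$. If no side of $B$ exceeds $1/\kappa$,
then $w_B\ge(2/\pi)^6|B|$ for $|k|\le\kappa$. In that case
\begin{equation}
 W(\kappa)\le C\left[V(B)+\frac{T^2}{D|B|}\right].
 \label{WV}
\end{equation}
It remains to control $V(B)$.

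\section{The convexity method}

We divide a large box into smaller ones and rotate the random field by
an independent angle in each of them. This leaves the law of the
disorder unchanged. At the same time the free energy, after addition of
a quadratic term, is a convex function of the angles and of the field.
Convexity implies that the local order parameters cannot remain
aligned for most angles unless they respond strongly to a field.

The invariance is the statistical tilt symmetry \cite{schulz}, and slow
rotations of the disorder are also the basis of
Refs.~\onlinecite{aizenman_wehr,dhp}. The new step is to use many
rotations at once. This controls the rare samples that could otherwise
dominate the mean square $V$.

\subsection{Inequality between two scales}

Let a box $B'$ in the sample consist of $8n$ translates of $B$, an even
number along each axis. Sorting them by the parities of their positions
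gives eight families of $n$ boxes. For each family $B_1,\dots,B_n$ we
choose real functions $\alpha_i$, equal to $\delta_{ij}$ on $B_j$, such
that $\alpha^s=\sum_is_i\alpha_i$ obeys
\begin{equation}
 (\alpha^s,\Gamma\alpha^s)\le E|s|^2\,,\qquad s\in\mathbb R^n.
 \label{E}
\end{equation}
They are constructed in appendix~\ref{app:twist}. The ratio of the bare
pinning energy to this elastic cost is
\begin{equation}
 g=\sqrt{D|B|}/E\,.
\end{equation}

Fix a family, and set $t_i=t_{B_i}$ and $M_i=M_{B_i}$. We decompose
\begin{equation}
 h=h^\perp+(D/|B|)^{1/2}\sum_it_i1_{B_i}\,,
\end{equation}
where $h^\perp$ is independent of $t=(t_1,\dots,t_n)$. At fixed $h^\perp$
we define
\begin{equation}
 F(s,t)=|s|^2+\frac TE\ln\int
 e^{-[H_{\text{el}}(\phi-\alpha^s)-\sum_r\re h_r^*\psi_r]/T}.
 \label{F}
\end{equation}
By (\ref{stiff}) and (\ref{E}), the exponent becomes convex in $(s,t)$
when $E|s|^2/2T$ is added to it. H\"older's inequality then shows that
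$F-|s|^2/2$ is jointly convex in $(s,t)$.

The shift $\phi\to\phi+\alpha^s$ turns the integral in (\ref{F}) into the
partition function in the field $h^s=he^{-i\alpha^s}$. Thus $F$ is smooth
and $F-|s|^2$ is bounded in $s$. Let $\Psi=\nabla_tF$. We denote its $2n$
real components by $\Psi_\mu=\partial_\mu F$ and its $n$ complex
components by $\Psi_i$. The same shift gives
\begin{equation}
 \Psi_i=g\,e^{is_i}M_i(h^s)\,,\qquad t_i=e^{is_i}t_{B_i}(h^s)\,.
 \label{Psi}
\end{equation}
Both $\Psi_\mu$ and $\partial_\mu\Psi_\mu$, which is proportional to a
thermal variance, are bounded uniformly in $s$ and $h$.

For any function with these properties, appendix~\ref{app:convex} proves
the following lemma. Let $X=|\sum_i\Psi_ie^{-is_i}|$. For every $t$,
every $0<\theta<1$ and every $\lambda_0>0$,
\begin{multline}
 \mathrm{Av}_s\Big[X^2-C_\theta\ln(2n)\,|\Psi|^2\\
 -C_{\theta,n}\lambda_0^{-\theta}
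 \sum_\mu|\Psi_\mu|^\theta\partial_\mu\Psi_\mu\Big]
 \le C_{\theta,n}\lambda_0^2\,.
 \label{lemma}
\end{multline}
Here $\mathrm{Av}_s$ is the upper limit, as $R\to\infty$, of the average
over $[-R,R]^n$. The gain over the trivial bound $X^2\le n|\Psi|^2$ is
that $n$ has been replaced by $\ln(2n)$.

We now average over the disorder. Let
$\Phi_\theta(y)=y|y|^\theta/(1+\theta)$ act on each real component, and
define
\begin{equation}
 P_\theta(B)=\overline{t_B\cdot\Phi_\theta(M_B)}\,.
\end{equation}
The fields $h^s$ and $h$ have the same law. By (\ref{Psi}) and property
(ii), the pair $(t_i,\Psi_i)$ has the law of $(t_B,gM_B)$. For every $s$
we thus have
\begin{gather}
 \overline{X^2}=g^2\,\overline{\Big|\sum_iM_i\Big|^2}\,,\qquad
 \overline{|\Psi|^2}=ng^2V(B)\,,\nonumber\\
 \sum_\mu\overline{|\Psi_\mu|^\theta\partial_\mu\Psi_\mu}
 =ng^{1+\theta}P_\theta(B)\,,
 \label{averages}
\end{gather}
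where the last line uses an integration by parts in $t$. The integrand
of (\ref{lemma}) is bounded, so Fatou's lemma allows us to replace it by
its disorder average. Moreover, $M_{B'}$ is the mean over the eight
families of $n^{-1}\sum_iM_i$. Setting $\lambda_0=g\lambda$, we obtain for
every $\lambda>0$
\begin{equation}
 V(B')\le C_\theta\frac{\ln2n}{n}V(B)
 +C_{\theta,n}\left[\lambda^2+\frac{P_\theta(B)}{g\lambda^\theta}\right].
 \label{main}
\end{equation}
This is our basic inequality.

Two bounds on $P_\theta$ will be needed. Integration by parts and
$|M_B|\le1$ give
\begin{equation}
 0\le P_\theta(B)\le P_0(B)=(D/|B|)^{1/2}\chi_B\,.
 \label{P0}
\end{equation}
H\"older's inequality and $\overline{|t_B|^4}=8$ give
\begin{equation}
 P_{1/2}(B)\le2V(B)^{3/4}\,.
 \label{Phalf}
\end{equation}
Finally, the choice $\theta=1/2$ and $\lambda^2=V(B)/(nC_{1/2,n})$ reduces
(\ref{main}) to
\begin{equation}
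 V(B')\le C\frac{\ln2n}{n}V(B)+\frac{C_n}{g}\frac{P_{1/2}(B)}{V(B)^{1/4}}\,.
 \label{main2}
\end{equation}
Note that $V(B)>0$, by (\ref{SSB}) and $\chi_B>0$.

\subsection{Short range elasticity}

Let $c_1=0$, and let $B$ and $B'$ be cubes of sides $L$ and $bL$, with $b$
even. Then $n=b^3/8$. Appendix~\ref{app:twist} gives $E=C_bcL$, so that
$g^{-2}=C_bR_a/L$. We insert (\ref{Phalf}) in (\ref{main2}) and use
$2C_n\sqrt V/g\le V/n+nC_n^2/g^2$. This gives
\begin{equation}
 V(bL)\le C\frac{\ln b}{b^3}V(L)+C_b\frac{R_a}{L}\,.
 \label{rec}
\end{equation}
Fix $b$ so large that the first coefficient is at most $b^{-2}$.
Iterating from $V(1)\le1$, we find for $L=b^j\le N$
\begin{equation}
 V(L)\le L^{-2}+C\,R_a/L\,.
 \label{VL}
\end{equation}
We use (\ref{WV}) with the largest such $L$ not exceeding $1/\kappa$. For
$1/N\le\kappa\le1$ the result is
\begin{equation}
 W(\kappa)\le C\left[R_a\kappa+\kappa^2+\frac{T^2}{D}\kappa^3\right].
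 \label{result1}
\end{equation}

We turn to the lower bound on the asymmetry. Let $0<\epsilon<1$. We take
$\theta=2\epsilon/3$ and $\lambda=L^{-3/2}$ in (\ref{main}), and use
(\ref{P0}). For any even $b$ with $bL\le N$,
\begin{equation}
 V(bL)\le C_\epsilon\frac{\ln b}{b^3}V(L)
 +C_{\epsilon,b}\left[\frac1{L^3}+\frac{c\,\chi_L}{L^{2-\epsilon}}\right].
 \label{bogo}
\end{equation}
This has the form of the Bogoliubov inequality $m^2\le ck^2\chi(k)$ at
$k\sim1/L$, with $V$ in the role of $m^2$.

Suppose now that the system is a Bragg glass. By this we mean that, in a
limit $N\to\infty$ at fixed $T$, there are constants $a_1,a_2>0$ and
$\eta<3$ such that
\begin{equation}
 a_1L^{3-\eta}\le S_L\le a_2L^{3-\eta}
 \label{BG}
\end{equation}
for all large $L$. By (\ref{SB}) and (\ref{SSB}),
$\chi_L\le(2S_L/D)^{1/2}$. The thermal term in (\ref{SB}) is then
negligible, and $a_1/2\le L^\eta V(L)\le a_2$ for large $L$. Since
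$\eta<3$, we can fix $b$ such that
$C_\epsilon a_2b^{-3}\ln b\le a_1b^{-\eta}/4$. The first term on the right
of (\ref{bogo}) is then at most half of the left side, and
$L^{-3}\ll L^{-\eta}$. Hence for every $\epsilon>0$ there is an
$a_\epsilon>0$ such that, for all large $L$,
\begin{equation}
 a_\epsilon L^{2-\eta-\epsilon}\le\chi_L\le(2a_2/D)^{1/2}L^{(3-\eta)/2}\,.
 \label{result2}
\end{equation}

\subsection{Unscreened Coulomb interactions}

For $c_1>0$ the boxes must follow the scaling $x\sim y^2$ found in
Ref.~\onlinecite{rosso}. Let $\ell=\lceil\sqrt{c_1/c}\,\rceil$. We call
$B^{(j)}$ a box of sides $(\ell b^{2j},b^j,b^j)$, with $b\ge4$ even, so that
$n=b^4/8$. For $1/N\le\kappa<1/\ell$, let $J$ be the largest index with
$\ell b^{2J}\le1/\kappa$. We write $V_j=V(B^{(j)})$ and
$P_j=P_{1/2}(B^{(j)})$.

Appendix~\ref{app:twist} now gives $g^{-2}=C_b\ell R_a$, independently of
$j$: the disorder is marginal. For a fixed and sufficiently large $b$,
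(\ref{main2}) reads
\begin{equation}
 V_{j+1}\le\tfrac14V_j+Cg^{-1}V_j^{-1/4}P_j\,,\qquad j<J\,.
 \label{recC}
\end{equation}
The bound (\ref{Phalf}) alone would give no decay. We show instead that
a large $P_j$ forces order to be lost between successive scales.

Let $\delta_j=V_j-V_{j+1}$ for $j<J$, and $\delta_J=V_J$. Take
$B'=B^{(j+1)}$ and let $B$ run over its $b^4$ sub-boxes. The mean of $M_B$
is $M_{B'}$. The mean of $\overline{|M_B-M_{B'}|^2}$ is therefore
$\delta_j$, and $V_j$ is nonincreasing. The mean of $t_B$ is
$b^{-2}t_{B'}$, so that
\begin{equation}
 P_j-\frac{P_{j+1}}{b^2}=\frac1{b^4}\sum_B
 \overline{t_B\cdot[\Phi_{1/2}(M_B)-\Phi_{1/2}(M_{B'})]}\,.
\end{equation}
The square bracket has modulus at most
$|M_B-M_{B'}|(|M_B|^2+|M_{B'}|^2)^{1/4}$. H\"older's inequality with
exponents $4,2,4$ bounds the right side by $2V_j^{1/4}\delta_j^{1/2}$. We
iterate up to $J$, where (\ref{Phalf}) applies, and get
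\begin{equation}
 P_j\le2V_j^{1/4}z_j\,,\qquad z_j=\sum_{i=j}^Jb^{-2(i-j)}\delta_i^{1/2}\,.
\end{equation}
Since $\delta_j\le\delta_j^{1/2}\le z_j$, Eq.~(\ref{recC}) yields
$V_j\le C(1+g^{-1})z_j$. This also holds for $j=J$, where $z_J=V_J^{1/2}$.
Young's convolution inequality gives
$\sum_{i\ge j}z_i^2\le2\sum_{i\ge j}\delta_i=2V_j$. Consequently
\begin{equation}
 \sum_{i=j}^JV_i^2\le Z\,V_j\,,\qquad Z=C(1+\ell R_a)\ge1\,.
 \label{sumV}
\end{equation}

To solve (\ref{sumV}), let $Y=\max_{1\le j\le J}jV_j$. For $1\le i\le J$
take $j=\lceil i/2\rceil$. By monotonicity,
$\frac i2V_i^2\le ZV_j\le2ZY/i$. Thus $Y^2\le4ZY$, that is $Y\le4Z$. It
follows that $V_J\le8Z/(J+1)$, which is also true for $J=0$. By the
definition of $J$ we have $J+1>\ln(1/\ell\kappa)/(2\ln b)$ and
$|B^{(J)}|>1/(\ell b^4\kappa^2)$. Equation (\ref{WV}) then gives
\begin{equation}
 W(\kappa)\le C\left[\frac{1+\ell R_a}{\ln(1/\ell\kappa)}
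 +\frac{\ell T^2}{D}\kappa^2\right].
 \label{result3}
\end{equation}

\section{Physical discussion}

Our three results are (\ref{result1}), (\ref{result2}) and
(\ref{result3}). The first and the third hold in every finite sample,
with no assumption on the phase of the system. Their constants do not
depend on $T$, so they remain valid as $T\to0$.

Consider first screened interactions, with $R_a\ge1$ and
$\kappa\le c/T$. The first term of (\ref{result1}) then dominates.
Dividing by the volume of the window $|k|\le\kappa$ and using
(\ref{SS}), we obtain
\begin{equation}
 [S]_{\text{mean}}\le C\,\frac{R_a}{\kappa^2}\,,\qquad
 [\chi]_{\text{rms}}\le C\,\frac{R_a}{c\,\kappa}\,.
 \label{summary}
\end{equation}
By (\ref{IdIa}) these are bounds on $I_{\text d}$ and $I_{\text a}$. The
variational solution \cite{rosso} has a positional correlation function
$R_a/r$, and its asymmetric term carries an extra factor $1/cr$. It
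saturates both bounds, in the exponents as well as in the dependence on
$R_a$ and $c$. No equilibrium phase of the model can therefore have more
divergent satellites. In particular,
\begin{equation}
 \eta\ge1
\end{equation}
holds directly in three dimensions. The one-loop estimate
$\eta\simeq1.10$ \cite{giamarchi_ledoussal} suggests that this bound is
within about ten percent of the true value.

The asymmetry is also bounded from below. Suppose that at resolution
$1/L$ the height of $I_{\text d}$ grows as $L^{3-\eta}$, and that of
$I_{\text a}$ as $L^\gamma$. Then (\ref{result2}) gives
\begin{equation}
 2-\eta\le\gamma\le\frac{3-\eta}2\,.
 \label{gamma}
\end{equation}
The lower end is the relation proposed in Ref.~\onlinecite{rosso}. For
$\eta=1$ the interval shrinks to a point and that relation is exact. For
$\eta=1.10$ it leaves $0.90\le\gamma\le0.95$. A divergent asymmetry is thus
a necessary feature of any Bragg glass with $\eta<2$, whether or not
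replica symmetry is broken. It is always subdominant: the ratio
$|I_{\text a}|/I_{\text d}$ decays with an exponent between $(3-\eta)/2$
and $1$.

This may be useful when the peaks are too narrow for their tails to be
fitted, as in Ref.~\onlinecite{mallayya}. Equations (\ref{summary}) and
(\ref{gamma}) involve only the sum and the difference of the two
satellites, averaged over windows of varying size. They provide a
consistency test of collective pinning that does not require a model of
the line shape.

Without screening, $d=3$ is the upper critical dimension. The variational
and renormalization group methods predict there a $\ln\ln r$ growth of the
displacements \cite{chitra,rosso}. This corresponds to a collected
intensity that decays as a power of $\ln(1/\kappa)$. Equation
(\ref{result3}) shows that the power is at least one. The Coulomb
stiffness therefore never restores a true Bragg peak, and the $q^{-3}$
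law must be weakened at least by logarithms. For $c_1\ge c$ the
coefficient $\ell R_a$ is of order $\sqrt{c^3c_1}/D$. The bound becomes
effective when $\ln(1/\ell\kappa)$ is of this order, in agreement with the
exponentially large pinning length of Ref.~\onlinecite{rosso}.

The same proof applies to short range elasticity in $d=4$, with cubes,
sixteen families and $E=C_bcL^2$. For the periodic random field XY model
it gives $V(L)\le C(1+c^2/D)/\ln L$ at $L=b^j>1$. This should be compared
with the power of $\ln\ln L$ that follows from Ref.~\onlinecite{dhp}. That
work also covers boundary conditions chosen as a function of the
disorder, which we do not treat.

Some limits of the analysis should be kept in mind. The constants $C$
produced by the proof are very large, so the bounds constrain scaling
laws and not absolute intensities. They concern equilibrium averages
over a window, and not individual values of $k$. The Gaussian
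distribution of the disorder is used in an essential way, so strong
isolated impurities are not covered. Finally, (\ref{result2}) is
conditional on (\ref{BG}), which we have not established.

\section{Conclusions}

We derived an inequality that relates the positional order of a pinned
CDW on two length scales. It shows that the variational satellites
$R_a/q^2$, and their $1/q$ asymmetry, are upper bounds on the exact
spectrum up to numerical factors. It confines the exponent of the
asymmetry in a Bragg glass to an interval of width $(\eta-1)/2$. For
unscreened Coulomb interactions it gives a logarithmic loss of order.
The main open problems are a lower bound on $S$ at weak disorder, which
would establish the Bragg glass, and the strict inequality $\eta>1$
suggested by the renormalization group.

\appendix

\section{\label{app:convex}The convexity lemma}

In this appendix we prove (\ref{lemma}). The variable $t$ is fixed, and
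we write $v(s)=F(s,t)$. The Hessian of $v$ satisfies $v''\ge1$, and
$|v-|s|^2|\le v_{\max}$ for some finite $v_{\max}$. The joint Hessian of
$F$ is positive semidefinite, so its Schur complement gives
\begin{equation}
 \nabla_s\Psi_\mu\cdot(v'')^{-1}\nabla_s\Psi_\mu\le\partial_\mu\Psi_\mu\,.
 \label{schur}
\end{equation}

We use two known facts.

(a) For a probability density proportional to $e^{-U}$ on a convex set,
with $U''>0$, the variance of a Lipschitz function $f$ is at most the mean
of $\nabla f\cdot(U'')^{-1}\nabla f$. This is the Brascamp-Lieb inequality
\cite{brascamp_lieb}. The case of a convex set follows from that of
$\mathbb R^n$ by adding a steep convex wall to $U$.

(b) A one dimensional projection of the uniform measure on a convex body
has a log-concave density. A log-concave density on the line is bounded
by the inverse of its standard deviation \cite{lovasz}.

{\em Cells.} Fix $\rho\ge1$. For $p\in\rho\mathbb Z^n$, let $v_p$ be the
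tangent plane of $v$ with slope $p$, and let $s_p$ be its point of
contact. The convex cells
\begin{equation}
 \Omega_p=\{s:\ v_p(s)\ge v_{p'}(s)\ \text{for all}\ p'\}
\end{equation}
tile $\mathbb R^n$. We discard those of zero volume. From $v''\ge1$ we have
\begin{equation}
 \tfrac12|s-s_p|^2\le v(s)-v_p(s)\le\tfrac12|\nabla v(s)-p|^2\,.
\end{equation}
Some $p'$ lies within $\sqrt n\rho/2$ of $\nabla v(s)$. On $\Omega_p$ we
therefore have
\begin{equation}
 0\le v-v_p\le\sigma\equiv\frac{n\rho^2}8\,,\qquad
 |s-s_p|\le\frac{\sqrt n\rho}2\,.
 \label{cell}
\end{equation}
The point $s_p$ minimizes $|s-p/2|^2+(v-|s|^2)$, so
$|s_p-p/2|^2\le2v_{\max}$. In a large cube, the number of cells per unit
volume is thus asymptotically at most $(2/\rho)^n$.

{\em Thin cells are rare.} Let $\nu=\lceil6/\theta\rceil$. We call a cell
thin if the covariance matrix of its uniform measure has at least $\nu$
eigenvalues not exceeding $4n^2$. Project a thin cell on $\nu$ such
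eigenvectors. By Markov's inequality, at least half of its volume
projects within $n\sqrt{8\nu}$ of the projected centroid. Together with
(\ref{cell}), this bounds its volume by
$2(2n\sqrt{8\nu})^\nu(\sqrt n\rho)^{n-\nu}$. Multiplying by the density of
cells gives
\begin{equation}
 \mathrm{Av}_s[1_{\text{thin}}]\le C_{\theta,n}\,\rho^{-\nu}\,.
 \label{thin}
\end{equation}

{\em Phases cancel in the other cells.} Let $\Omega$ be a cell that is not
thin, and let $\Pi$ project on the eigenvectors with eigenvalue at most
$4n^2$. The basis vectors $e_i$ obey $\sum_i|\Pi e_i|^2<\nu$. Hence fewer
than $4\nu$ indices, which we call exceptional, have $|\Pi e_i|>1/2$.

If $i\ne j$ are not exceptional, then $|(1-\Pi)(e_i-e_j)|^2\ge1$. The
standard deviation of $s_i-s_j$ on $\Omega$ is then at least $2n$. By (b)
its density is unimodal and at most $1/2n$, so the total variation of
this density is at most $1/n$. An integration by parts shows that the
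mean of $e^{i(s_i-s_j)}$ has modulus at most $1/n$.

For any $a\in\mathbb C^n$, the sum of $a_ie^{-is_i}$ over these indices thus
has mean square at most $|a|^2+n^{-1}(\sum_i|a_i|)^2\le2|a|^2$. The sum over
the exceptional indices has squared modulus at most $4\nu|a|^2$. Hence
\begin{equation}
 \frac1{|\Omega|}\int_\Omega\Big|\sum_ia_ie^{-is_i}\Big|^2
 \le(8\nu+4)|a|^2\,.
 \label{cancel}
\end{equation}
This constant does not depend on $n$.

{\em Variation within a cell.} We apply (a) on $\Omega=\Omega_p$ with
$U=(v-v_p)/\sigma$. By (\ref{cell}), the weight $e^{-U}$ lies between $1/e$
and $1$. Let $\tau$ be Lipschitz and piecewise linear, and let $a_\mu$ be
the uniform mean of $\tau(\Psi_\mu)$ on $\Omega$. The mean minimizes the
square deviation, so (a) and (\ref{schur}) give
\begin{equation}
 \int_\Omega[\tau(\Psi_\mu)-a_\mu]^2\le e\,\sigma\int_\Omega
 \tau'(\Psi_\mu)^2\,\partial_\mu\Psi_\mu\,.
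 \label{BL}
\end{equation}

{\em Sum over amplitudes.} Large values of $\Psi$ could be concentrated
in the thin cells. We therefore use a coarser tiling for larger values.
To each level $\lambda=2^j\lambda_0$, $j\ge0$, we attach the tiling with
$\rho=(\lambda/\lambda_0)^{\theta/2}$. We also attach the odd function
$\tau_\lambda$ given for $y\ge0$ by
\begin{equation}
 \tau_\lambda(y)=\max\{0,\ \min(y,2\lambda)-\lambda/2n\}\,.
\end{equation}
Let $X_\lambda$ be $X$ with every $\Psi_\mu$ replaced by
$\tau_\lambda(\Psi_\mu)$. Since $\Psi$ is bounded, only finitely many
$X_\lambda$ are nonzero.

Where $\lambda\le|\Psi|<2\lambda$, the replacement changes each of the $2n$
components by at most $\lambda/2n$, so that $X\le X_\lambda+|\Psi|$. Where
$|\Psi|<\lambda_0$ we have $X^2\le n\lambda_0^2$. Thus, everywhere,
\begin{equation}
 X^2\le n\lambda_0^2+2|\Psi|^2+2\sum_\lambda X_\lambda^2\,.
 \label{levels}
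\end{equation}

On the thin cells of level $\lambda$ we use $X_\lambda^2\le8n^2\lambda^2$. By
(\ref{thin}) and $\nu\theta/2\ge3$, their total contribution to the average
is at most
\begin{equation}
 C_{\theta,n}\sum_\lambda\lambda^2(\lambda_0/\lambda)^3
 =2C_{\theta,n}\lambda_0^2\,.
 \label{thinsum}
\end{equation}
On any other cell we split $\tau_\lambda(\Psi)$ into its mean $a$ and a
remainder. Note that $|a|^2$ is at most the mean of
$|\tau_\lambda(\Psi)|^2$. Equations (\ref{cancel}) and (\ref{BL}) give
\begin{multline}
 \int_\Omega X_\lambda^2\le(16\nu+8)\sum_\mu\int_\Omega\tau_\lambda(\Psi_\mu)^2\\
 +\frac{en^2}4\Big(\frac\lambda{\lambda_0}\Big)^\theta
 \sum_\mu\int_\Omega1_{\{\lambda\le2n|\Psi_\mu|\}}\,\partial_\mu\Psi_\mu\,.
 \label{fat}
\end{multline}
We sum over the cells contained in $[-R,R]^n$ and extend the nonnegative
integrals on the right to the whole cube. Cells that meet the boundary
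do not contribute as $R\to\infty$, because the diameters and the
integrands are bounded. It remains to sum over the levels, using
\begin{align}
 \sum_\lambda\tau_\lambda(y)^2&\le(7+\log_22n)\,y^2\,,\nonumber\\
 \sum_{\lambda\le2n|y|}(\lambda/\lambda_0)^\theta
 &\le C_{\theta,n}\,(|y|/\lambda_0)^\theta\,.
 \label{sums}
\end{align}
In the first line, the levels $\lambda\le|y|$ give at most
$\sum4\lambda^2\le16y^2/3$. At most $1+\log_22n$ further levels contribute,
each at most $y^2$. The second line is a geometric sum. Inserting
(\ref{thinsum})--(\ref{sums}) in (\ref{levels}) proves (\ref{lemma}). The
constants do not depend on $v_{\max}$ or on the bounds assumed for $\Psi$
and its derivatives.

\section{\label{app:twist}Calculation of $E$}

In this appendix we construct the functions $\alpha_i$. Let $B_i$ have
sides $(L_x,L,L)$ with $L_x\ge L$, and let $d_x,d_y,d_z$ be the periodic
distances from $r$ to $B_i$ along the three axes. We set
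\begin{equation}
 \beta_i(r)=\max\Big\{0,\ 1-\max\Big(\frac{d_x}{L_x},\frac{d_y}L,
 \frac{d_z}L\Big)\Big\}\,.
\end{equation}
Two boxes of the same family are separated by a full box along some
axis, also across the periodic boundary. Hence $\beta_i=\delta_{ij}$ on
$B_j$. The function $\beta_i$ varies on at most $27|B|$ bonds in each
direction, so that
\begin{equation}
 \sum_r(\nabla_x\beta_i)^2\le\frac{27|B|}{L_x^2}\,,\qquad
 \sum_r|\nabla\beta_i|^2\le\frac{81|B|}{L^2}\,.
 \label{grad}
\end{equation}
By the Cauchy-Schwarz inequality, (\ref{E}) holds as soon as
$E\ge n\max_i(\alpha_i,\Gamma\alpha_i)$.

For $c_1=0$ and $L_x=L$ we take $\alpha_i=\beta_i$ and $E=81ncL$.

For $c_1>0$ and $L_x=\ell L^2$ we make the deformation neutral in each
plane $x=\text{const}$:
\begin{equation}
 \alpha_i(r)=\beta_i(r)-\beta_i(r-2bL\hat y)\,.
\end{equation}
The second term vanishes on $B'$, because $N\ge\ell b^2L^2\ge4bL$. We have
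$|1-e^{2ibLk_y}|\le2bL|\hat k_y|$, which cancels the denominator in
(\ref{Gamma}). The Coulomb part of $(\alpha_i,\Gamma\alpha_i)$ is therefore
at most $c_1(2bL)^2\sum_r(\nabla_x\beta_i)^2$. With (\ref{grad}) and
$c_1\le c\ell^2$, we can take
\begin{equation}
 E=n(324+108b^2)\,c\,|B|/L^2\,.
\end{equation}
Since $|B|=\ell L^4$, this gives $g^{-2}=E^2/D|B|=C_b\ell R_a$.

\begin{thebibliography}{99}
\bibitem{larkin} A. I. Larkin, Sov. Phys. JETP {\bf 31}, 784 (1970).
\bibitem{imry_ma} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399
(1975).
\bibitem{flr} H. Fukuyama and P. A. Lee, Phys. Rev. B {\bf 17}, 535
(1978); P. A. Lee and T. M. Rice, Phys. Rev. B {\bf 19}, 3970 (1979).
\bibitem{nattermann} T. Nattermann, Phys. Rev. Lett. {\bf 64}, 2454
(1990).
\bibitem{korshunov} S. E. Korshunov, Phys. Rev. B {\bf 48}, 3969 (1993).
\bibitem{giamarchi_ledoussal} T. Giamarchi and P. Le Doussal, Phys. Rev.
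Lett. {\bf 72}, 1530 (1994); Phys. Rev. B {\bf 52}, 1242 (1995).
\bibitem{klein} T. Klein {\it et al.}, Nature {\bf 413}, 404 (2001).
\bibitem{mallayya} K. Mallayya {\it et al.}, Nat. Phys. {\bf 20}, 822
(2024), arXiv:2207.14795.
\bibitem{tissier} M. Tissier and G. Tarjus, Phys. Rev. Lett. {\bf 96},
087202 (2006), cond-mat/0511096.
\bibitem{ravy} S. Ravy, J.-P. Pouget, and R. Com\`es, J. Phys. I (France)
{\bf 2}, 1173 (1992).
\bibitem{rouziere} S. Rouzi\`ere, S. Ravy, J.-P. Pouget, and
S. Brazovskii, Phys. Rev. B {\bf 62}, R16231 (2000).
\bibitem{rosso_short} A. Rosso and T. Giamarchi, Phys. Rev. B {\bf 68},
140201(R) (2003), cond-mat/0305187.
\bibitem{rosso} A. Rosso and T. Giamarchi, Phys. Rev. B {\bf 70}, 224204
(2004), cond-mat/0405539.
\bibitem{aizenman_wehr} M. Aizenman and J. Wehr, Commun. Math. Phys.
{\bf 130}, 489 (1990).
\bibitem{feldman_strong} D. E. Feldman, {\it No quasi-long-range order in
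strongly disordered vortex glasses: a rigorous proof},
cond-mat/0002109.
\bibitem{dhp} P. Dario, M. Harel, and R. Peled, {\it Quantitative disorder
effects in low-dimensional spin systems}, arXiv:2101.01711.
\bibitem{feldman} D. E. Feldman, Phys. Rev. B {\bf 61}, 382 (2000),
cond-mat/9907122; see Eq.~(4.5) there with $N=2$.
\bibitem{schwartz_soffer} M. Schwartz and A. Soffer, Phys. Rev. Lett.
{\bf 55}, 2499 (1985).
\bibitem{mermin_wagner} N. D. Mermin and H. Wagner, Phys. Rev. Lett.
{\bf 17}, 1133 (1966).
\bibitem{schuster} H. G. Schuster, Phys. Lett. A {\bf 60}, 89 (1977).
\bibitem{schulz} U. Schulz, J. Villain, E. Br\'ezin, and H. Orland,
J. Stat. Phys. {\bf 51}, 1 (1988).
\bibitem{chitra} R. Chitra, T. Giamarchi, and P. Le Doussal, Phys. Rev. B
{\bf 59}, 4058 (1999), cond-mat/9809300.
\bibitem{brascamp_lieb} H. J. Brascamp and E. H. Lieb, J. Funct. Anal.
{\bf 22}, 366 (1976), Theorem 4.1.
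\bibitem{lovasz} L. Lov\'asz and S. Vempala, Random Struct. Algorithms
{\bf 30}, 307 (2007), Theorem 5.1 and Lemma 5.5.
\end{thebibliography}

\end{document}
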